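\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\htop}{h_{top}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}

\title[Entropy of real automorphisms]{Entropy of real rational surface automorphisms: A Cocycle and Two Doubling Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Klassen found nine real quadratic rational surface automorphisms whose growth on the fundamental group exceeds their growth on homology. Five have maximal entropy and four do not. This article gives a short proof of their theorems that can be checked with a pocket calculator. The five maximal cases follow from one twisted cocycle, which also treats an infinite family. Exponential growth in the other four follows from two words whose iterates contain two disjoint copies of themselves.
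\end{abstract}

\maketitle

\section*{Introduction}

An automorphism $f$ of a complex surface $X$ defined over $\R$ restricts to a diffeomorphism $f_\R$ of $X(\R)$, and one would like to know how much of the entropy of $f$ is carried by the real points. Here $f$ is the lift of a real quadratic birational map of the plane that properly fixes a cuspidal cubic $C$. Its orbit data are $(n_1,n_2,n_3)$ with the cyclic permutation $1\mapsto2\mapsto3\mapsto1$. As in \cite{KK}, we always take the map whose determinant $\delta$ is greater than $1$. These maps were constructed by McMullen \cite{McM} and Diller \cite{Dil}.

For an automorphism $\Phi$ of a group with a finite set of generators, the growth rate is
\[ \rho(\Phi)=\max_x\ \limsup_{k\to\infty}|\Phi^k(x)|^{1/k}, \]
where $x$ runs over the generators and $|\cdot|$ is word length. It does not change when $\Phi$ is composed with an inner automorphism. Write $\rho_\pi$ for the growth rate of $f_{\R*}^{-1}$ on $\pi_1(X(\R))$. Write $\rho_H^{\pm}$ for the spectral radius of $f_{\R*}^{\pm1}$ on $H_1(X(\R);\R)$. The theorems of Bowen \cite{Bow}, Gromov \cite{Gro} and Yomdin \cite{Yom} give
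\begin{equation}\label{E:chain}
\log\rho_\pi\ \le\ \htop(f_\R)\ \le\ \htop(f)\ =\ \log\delta .
\end{equation}

Diller and Kim \cite{DK} computed the action on homology, which often leaves the real entropy undetermined. Kim and Klassen \cite{KK} turned to $\rho_\pi$ and obtained the following three theorems.

\begin{thma}
For the orbit data $(1,3,9)$ and $(1,4,8)$,
\[ 0=\log\rho_H^+=\log\rho_H^-<\log\rho_\pi=\htop(f_\R)=\htop(f). \]
\end{thma}

\begin{thmb}
For the orbit data $(1,4,5)$, $(1,5,6)$ and $(1,6,7)$,
\[ 0<\log\rho_H^+=\log\rho_H^-<\log\rho_\pi=\htop(f_\R)=\htop(f). \]
\end{thmb}

\begin{thmc}
For the orbit data $(2,3,5)$, $(3,4,5)$, $(3,4,6)$ and $(3,5,5)$,
\[ 0=\log\rho_H^+=\log\rho_H^-<\log\rho_\pi\le\htop(f_\R)<\htop(f). \]
\end{thmc}

Their proof uses, for each of the nine cases, a computer-generated list of between $21$ and $42$ words, a list of admissible products of these words, and a positive eigenvector. Later Kim \cite{Kim} and Kim and Park \cite{KP} cut $X(\R)$ along $C$ in order to work in a free group. With invariant semigroups and computer verification, \cite{KP} proves exponential growth for orbit data $(1,m,n)$. It also reports experiments suggesting that this growth is maximal.

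The purpose of this article is to prove Theorems A, B and C without such lists, and without using any result of \cite{KK} or \cite{KP}. The argument for the first two confirms those experiments in the following range.

\begin{thmd}
For the orbit data $(1,m,n)$, where either $4\le m<n$, or $m=3$ and $n\ge9$, we have $\rho_\pi=\delta$.
\end{thmd}

We also work on the cut surface. To prove Theorem D we puncture it at one point. On the punctured surface, $\delta$ is an eigenvalue on cohomology twisted by a sign character, as a $2\times2$ determinant shows. The map rotates about the puncture, so filling the puncture loses no growth. Theorem C needs only exponential growth, and for that it is enough to follow one short word until it reproduces itself twice.

Several of the ideas are borrowed. Lower bounds from twisted cohomology go back to Fried \cite{Fri}. Band and Boyland \cite{BB} showed that, for pseudo-Anosov braids, the sign character gives a sharp bound when the punctures are exactly the singularities of odd order. Puncturing along periodic orbits is also classical \cite{FH}. We read words from crossings with dual curves as in \cite{CL,KK,KP}, and Lemma \ref{L:marker} is an explicit form of bounded cancellation \cite{Coo}. The use of a non-real saddle to rule out maximal entropy comes from \cite{DK,KK}.

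Section \ref{S:maps} gives a formula for the map and orders the blown-up points. Section \ref{S:action} derives a single formula for the action on the fundamental group. Section \ref{S:growth} contains two lemmas on growth rates. Theorems D, A and B are proved in Section \ref{S:max}, and Theorem C in Section \ref{S:nonmax}.

\section{Quadratic Maps Fixing a Cuspidal Cubic}\label{S:maps}

Put $N=n_1+n_2+n_3\ge10$, $r=1/\delta$ and $g=f^{-1}$. We recall the following facts from \cite{McM,Dil} and \cite[\S2]{DK}. The characteristic polynomial of $f_*$ on $H_2(X;\R)$ is
\[ \chi(t)=t-t^N+(t-1)(t^{n_1}+1)(t^{n_2}+1)(t^{n_3}+1), \]
and $\delta$ is its only root greater than $1$. The regular part of $C$ has an affine parameter $t$ in which $g(t)=rt$. The blown-up points are
\[ a_j=r^ja_0\ \ (1\le j\le n_3),\quad b_j=r^jb_0\ \ (1\le j\le n_1),\quad c_j=r^jc_0\ \ (1\le j\le n_2), \]
where $a_0=1+b_{n_1}$, $b_0=1+c_{n_2}$ and $c_0=1+a_{n_3}$. Explicitly,
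\begin{equation}\label{E:abc}
a_0=\frac{1+r^{n_1}+r^{n_1+n_2}}{1-r^N},\quad
b_0=\frac{1+r^{n_2}+r^{n_2+n_3}}{1-r^N},\quad
c_0=\frac{1+r^{n_3}+r^{n_3+n_1}}{1-r^N}.
\end{equation}
(Our parameter is the negative of the one in \cite{DK}.) When these $N$ points are distinct, the map exists and is unique up to linear conjugacy.

We call $a_{n_3},b_{n_1},c_{n_2}$ the \emph{last} points, and rename them $p_1<p_2<p_3$. They are the points of indeterminacy of the plane map underlying $g$. The line $L_i$ through the two last points other than $p_i$ meets $C$ again at $p_i+1$. It is contracted to
\[ q_i=r(p_i+1)\in\{a_1,b_1,c_1\}. \]
Thus on $X$, with $E_x$ denoting the exceptional curve over $x$,
\begin{equation}\label{E:curves}
g(L_i)=E_{q_i},\qquad g(E_x)=E_{rx}\quad\text{if $x$ is not last.}
\end{equation}

\subsection{A formula for the map}
Let $K=p_1+p_2+p_3+1$. Choose affine coordinates in which $C$ is the curve $y=x^3-Kx^2$ and $x$ restricts to $t$. Set
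\[ u=x^3-Kx^2-y,\qquad P(x)=\prod_i(x-p_i),\qquad z=\frac{P(x)}{P(x)-u}. \]

\begin{lem}\label{L:formula}
In the coordinates $(x,u)$, the map $g$ is given by
\[ x'=r(x+1-z),\qquad u'=r^3\,u\,\frac{P(x-z)}{P(x)}. \]
\end{lem}

\begin{proof}
Let $w=P-u$. Both $w$ and $xw-P$ are quadratic in $(x,y)$, and they span the pencil of conics through $p_1,p_2,p_3$ and the cusp. This pencil is the pull-back of the pencil $x=\text{const}$ of lines through the cusp. So $x'$ is a M\"obius function of $(xw-P)/w=x-z$. On $C$ we have $z=1$ and $x'=rx$, which gives the first formula.

In particular, the line at infinity pulls back to $w=0$. The line $L_i$ is the zero set of $\ell_i=w-P/(x-p_i)$. Comparing divisors gives
\[ u'=k\,u\,\ell_1\ell_2\ell_3/w^3=k\,u\,P(x-z)/P(x) \]
for a constant $k$. The function $y'=x'^3-Kx'^2-u'$ has no triple pole along $w=0$, and this forces $k=r^3$.
\end{proof}

\subsection{The order of the blown-up points}

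\begin{lem}\label{L:order}
Let the orbit data be $(1,m,n)$ as in Theorem D. If $n\ge m+2$, then
\[ a_n<\dots<a_{m+2}<c_m<a_{m+1}<\dots<c_2<a_3<c_1<b_1<a_2<c_0<b_0<a_1. \]
If $n=m+1$, then $\delta>1.29$ and
\[ c_m<a_{m+1}<\dots<c_2<a_3<b_1<c_1<a_2<b_0<c_0<a_1. \]
\end{lem}

\begin{proof}
The number $r$ is the only zero in $(0,1)$ of
\[ F(s)=(1-s^2)(1+s^m)(1+s^n)+s^{m+n+1}-s. \]
We have $F(0)=1$, and $F(s)$ decreases as $m$ or $n$ increases. Also $F(s)<0$ for $(m,n,s)=(4,5,1/1.29)$, $(4,6,0.75)$ and $(3,9,0.72)$. The first of these gives $\delta>1.29$. The other two give $r+r^{m+1}<1$ whenever $n\ge m+2$. So in all cases
\begin{equation}\label{E:ineq}
r(1+r^m)<1+r^n .
\end{equation}

By \eqref{E:abc}, the equation $\chi(\delta)=0$ is equivalent to $a_0+b_0+c_0=1+1/(1-r)$. Since $a_0=1+rb_0$, this reads $(1+r)b_0+c_0=1/(1-r)$. Hence
\[ a_1-b_0=(1-r)a_n,\qquad a_1-c_0=c_m-ra_n=r^mc_0-r^na_1 . \]
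The first identity gives $a_2<b_0<a_1$. The second gives $c_0/a_1=(1+r^n)/(1+r^m)$, so $a_2<c_0<a_1$ by \eqref{E:ineq}. Finally, $b_0-c_0=c_m-a_n$ is positive if $n\ge m+2$ and negative if $n=m+1$. Multiplying these inequalities by powers of $r$ gives the rest.
\end{proof}

For the orbit data of Theorem C, formula \eqref{E:abc} gives the approximate values
\begin{equation}\label{E:values}
\begin{array}{c|cccc}
 & \delta & a_0 & b_0 & c_0\\ \hline
(2,3,5) & 1.35098 & 1.86205 & 1.57336 & 1.41376\\
(3,4,5) & 1.68098 & 1.23933 & 1.13681 & 1.09234\\
(3,4,6) & 1.72208 & 1.21912 & 1.11902 & 1.04674\\
(3,5,5) & 1.74601 & 1.20030 & 1.06618 & 1.07397
\end{array}
\end{equation}
In each row $b_0$ and $c_0$ lie between $a_1$ and $a_0$. So in decreasing order the points are $a_1,b_1,c_1,a_2,b_2,c_2,\dots$, each orbit dropping out when it ends. For $(3,5,5)$ the roles of $b$ and $c$ are exchanged.

In every case we consider, $p_3<p_1+1$. The six points
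\[ p_1<p_2<p_3<p_1+1<p_2+1<p_3+1 \]
divide $\R$ into open intervals $I_0,\dots,I_6$, numbered from left to right.

\section{The Cut Surface and the Induced Action}\label{S:action}

\subsection{Generators and reading arcs}
Let $\Sigma$ be $X(\R)$ cut open along $C(\R)$. Cutting it further along the arcs $E_x$ leaves a disk $D$. Write $t^+$ and $t^-$ for the point $t$ of the cubic approached from above and from below. The boundary of $D$ runs through the points $t^+$ with $t$ increasing, and then through the points $t^-$ with $t$ increasing.

For a blown-up point $x$, the symbols $x^\pm$ denote two sides of $D$, which are the two copies of $E_x$. They are glued so that the upper end of $x^+$ meets the lower end of $x^-$. In particular $\Sigma$ is orientable.

Take $0^-$ as base point. The group $\pi_1(\Sigma)$ is free on letters $x$, one for each blown-up point. The loop $x$ leaves $D$ through $x^+$ and returns through $x^-$. The word of any path is read from its crossings with the arcs $E_x$. We write $\bar x$ for $x^{-1}$.

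Along $C$, Lemma \ref{L:formula} gives $u'/u=r^3P(t-1)/P(t)$. Hence, as observed in \cite{DK},
\begin{equation}\label{E:sides}
g(t^\pm)=(rt)^\pm\ \text{ for $t\in I_j$ with $j$ even},\qquad g(t^\pm)=(rt)^\mp\ \text{ for $j$ odd}.
\end{equation}
So $g$ fixes the base point and preserves the orientation of $\Sigma$. Let $\Phi$ be the induced automorphism of $\pi_1(\Sigma)$.

The curve $C(\R)$ is not contractible, since it crosses $E_x$ once. Therefore $\pi_1(\Sigma)$ embeds in $\pi_1(X(\R))$. Finitely generated subgroups of hyperbolic surface groups are undistorted, so
\begin{equation}\label{E:cut}
\rho(\Phi)\le\rho_\pi .
\end{equation}

\subsection{The action on the fundamental group}

\begin{prop}\label{P:action}
We have $\Phi(p_i)=q_i$. If $x\in I_j$ is a blown-up point that is not last, then
\[ \Phi(x)=w_j^+\,(rx)^{(-1)^j}\,(w_j^-)^{-1}, \]
where
\[
\begin{array}{c|cccccc}
j & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
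w_j^- & 1 & \bar q_2q_3 & \bar q_2q_1 & 1 & q_1 & q_1\bar q_2\\
w_j^+ & q_1\bar q_2q_3 & q_1 & q_3 & q_3\bar q_2q_1 & q_3\bar q_2 & q_3
\end{array}
\]
\end{prop}

\begin{proof}
By \eqref{E:curves}, the word of the image of a path is read from the crossings of the path itself with the $L_i$ and with the $E_x$ for $x$ not last. By \eqref{E:sides}, leaving $D$ through $x^+$ with $x\in I_j$ contributes $(rx)^{(-1)^j}$.

The line $L_i$ meets the cubic at three points $p_k<p_l<p_i+1$, and passes alternately above and below it. So $L_i$ consists of three chords of $D$. They cut off the boundary arcs
\[ (p_k^-,\,p_l^-),\qquad (p_l^+,\,(p_i+1)^+),\qquad ((p_i+1)^-,\,p_k^+). \]
By the gluing rule, the three regions cut off lie on the same side of $L_i$. The second arc ends in $I_{i+2}^+$. By \eqref{E:sides}, $g$ sends this end next to the side $q_i^+$ if $i$ is even, and next to $q_i^-$ if $i$ is odd. Thus leaving a region cut off by $L_i$ contributes $q_i^{(-1)^i}$, and entering it contributes the inverse.

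The $L_i$ are disjoint in $X$, so the nine chords are disjoint. This determines the order in which we meet them as we walk around $\partial D$ from the base point. At $p_1^-$ we enter a region of $L_2$ and then one of $L_3$, and read $\bar q_2q_3$. The whole walk is
\[
\begin{array}{c|cccccc}
 & p_1 & p_2 & p_3 & p_1+1 & p_2+1 & p_3+1\\ \hline
- & \bar q_2q_3 & \bar q_3q_1 & \bar q_1q_2 & q_1 & \bar q_2 & q_3\\
+ & \bar q_3q_2 & \bar q_1q_3 & \bar q_2q_1 & \bar q_1 & q_2 & \bar q_3
\end{array}
\]
The partial products are the words $w_j^\pm$. So a path in $D$ from the base point to $I_j^\pm$ contributes $w_j^\pm$, which gives $\Phi(x)$.

The loop $p_i$ may be taken to leave at the upper end of $p_i^+$ and return at the lower end of $p_i^-$. Its image is therefore $w_i^+(w_{i-1}^-)^{-1}=q_i$.
\end{proof}

\subsection{The action on homology}
The relative real homology groups of $X(\R)$ modulo the complement of $C(\R)$ have dimension at most one, and $g$ acts on them by $\pm1$. So we may compute $\rho_H^\pm$ from the characteristic polynomial $\phi$ of the abelianization of $\Phi$.

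Consider a linear form that is multiplied by $t$ under $\Phi$. The formula for $\Phi(x)$ expresses all of its values in terms of its values on $q_1,q_2,q_3$. The formulas $\Phi(p_i)=q_i$ then give three linear equations, whose determinant is $\pm\phi(t)$. The results, which recover the homology growth found in \cite{DK}, are
\begin{equation}\label{E:homology}
\begin{array}{c|l}
(1,3,9) & (t^5+1)(t^4-1)(t^6-1)/(t^2-1)\\
(1,4,8) & (t^2+1)(t^5-1)(t^6+t^3+1)\\
(1,m,m+1) & (t^2-t+1)(t^{2m+1}-1)/(t-1)-t^m(t^2+1)\\
(2,3,5) & (t^4-t^2+1)(t^7+1)/(t+1)\\
(3,4,5) & (t^6+t^3+1)(t^7+1)/(t+1)\\
(3,4,6) & (t^2-t+1)(t^5-1)(t^6+1)\\
(3,5,5) & (t^2-t+1)(t^4+1)(t^7-1)
\end{array}
\end{equation}
All of these are reciprocal up to sign, so $\rho_H^+=\rho_H^-$. Outside the third row, every root is a root of unity and $\rho_H^\pm=1$.

\section{Two Lemmas on Growth Rates}\label{S:growth}

\subsection{Filling a puncture}
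We use the Nielsen--Thurston classification in the following form \cite{FLP,Jia}. For a homeomorphism of an orientable hyperbolic surface of finite type, the growth rate on the fundamental group is the largest stretch factor of a pseudo-Anosov component. It is $1$ if there is no such component.

Let $G$ be an orientation-preserving homeomorphism of $\Sigma$ that fixes an interior point $o$. Give the interior of $\Sigma\setminus\{o\}$ a complete hyperbolic metric of finite area. The geodesic rays issuing from the cusp $o$ form a circle. By straightening, $G$ acts on this circle as an orientation-preserving homeomorphism.

\begin{lem}\label{L:fill}
If $G$ fixes no ray from $o$, then its growth rate on $\pi_1(\Sigma)$ is at least its growth rate on $\pi_1(\Sigma\setminus\{o\})$.
\end{lem}

\begin{proof}
Put $G$ in Nielsen--Thurston form on $\Sigma\setminus\{o\}$. Suppose that $o$ is a one-pronged singularity of a pseudo-Anosov component. Then the unstable lamination bounds a punctured monogon around $o$, and the ray from $o$ to its vertex is fixed. This is excluded by hypothesis.

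So every pseudo-Anosov component remains pseudo-Anosov, with the same stretch factor, when $o$ is filled in. Its boundary curves remain essential, because no reducing curve bounds a once-punctured disk.
\end{proof}

\subsection{Letters that never cancel}
If $x$ is not last, then $\Phi(x)$ contains exactly one letter other than the $q_i^{\pm1}$, namely $(rx)^{\pm1}$. We call it the \emph{marker} of $x$. Let $V$ be a reduced word containing a letter that is not last. Define $V^*$ to be the part of the reduced form of $\Phi(V)$ that runs from the first marker to the final one. Clearly $(V^{-1})^*=(V^*)^{-1}$.

\begin{lem}\label{L:marker}
Markers never cancel. If $V$ is a subword of a reduced word $W$, then $V^*$ is a subword of the reduced form of $\Phi(W)$. Disjoint subwords of $W$ give disjoint subwords in this way.
\end{lem}

\begin{proof}
The first two markers to cancel would be consecutive. They would therefore come from a subword $x^{\pm1}Ux^{\mp1}$ of $W$, where $U$ is a nonempty reduced word in the last letters. The word between these two markers is conjugate to $\Phi(U)\ne1$, so they do not cancel. All reduction thus takes place in the gaps between markers, and the other statements follow.
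\end{proof}

\section{Orbit Data with Maximum Entropy}\label{S:max}

In this section the orbit data are $(1,m,n)$ as in Theorem D. We abbreviate $a_1,b_1,c_1$ to $a,b,c$. By Lemma \ref{L:order}, $p_3=b$, and $(q_1,q_2,q_3)$ is $(c,b,a)$ if $n\ge m+2$ and $(b,c,a)$ if $n=m+1$.

\subsection{Puncturing the surface}
Let $\Omega\subset D$ be the region cut off by the chord of $L_1$ that joins $p_2^-$ to $p_3^-$. Its interior meets none of the arcs $g^{-1}(E_x)$, so $g$ maps it into $D$. Choose a point $o$ in the interior of $\Omega$. Follow $g$ by an isotopy, supported in the interior of $D$, that returns $g(o)$ to $o$. Call the resulting map $G$.

Let $\gamma_t$ be the arc in $D$ from $o$ to $t^-$, which is unique up to isotopy. For $t\in I_2$ we can draw it in $\Omega$, so
\begin{equation}\label{E:arcs}
G(\gamma_t)=\gamma_{rt}\qquad(t\in I_2).
\end{equation}

Fix $s$ slightly smaller than $b$, and use $\gamma_{rs}\subset\Omega$ as one more reading arc. Then $\pi_1(\Sigma\setminus\{o\})$ is free on the old letters, now represented by loops that miss $\gamma_{rs}$, and on a loop $e$ around $o$. Let $\Phi^\circ$ be the automorphism induced by $G$.

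The preimage of the new reading arc is $\gamma_s$. An old loop $x$ must cross $\gamma_s$ exactly when $rs<x<s$. With a suitable orientation of $e$, it follows that $\Phi^\circ$ is given by Proposition \ref{P:action} with two changes:
\begin{itemize}
\item for the two points $x$ with $rs<x<s$, the letter $e$ is inserted after the marker;
\item $\Phi^\circ(e)=w_2^-\,e\,(w_2^-)^{-1}$.
\end{itemize}

\begin{lem}\label{L:psi}
Up to a change of basis and an inner automorphism, $\Phi^\circ$ is the automorphism
\[
\Psi:\left\{
\begin{aligned}
&e\mapsto e,\qquad b\mapsto h\,\bar b\,c,\qquad a\mapsto h\,\bar a_2\,b\,\bar c\,\bar b\,c,\qquad a_2\mapsto h\,\bar b\,c\,\bar a_3\,\bar b\,c,\\
&c\mapsto h\,c_2\,e,\qquad c_k\mapsto h\,c_{k+1}\quad(2\le k\le m),\\
&a_3\mapsto h\,a_4\,e,\qquad a_j\mapsto h\,a_{j+1}\quad(4\le j\le m+1),\\
&a_j\mapsto \bar c\,b\,c\,\bar a_{j+1}\,\bar a\,c\quad(m+2\le j\le n).
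\end{aligned}\right.
\]
Here $h=\bar c\,b\,a$, and $c_{m+1}$ and $a_{n+1}$ stand for $\bar a\,c$ and $\bar a\,b$.
\end{lem}

\begin{proof}
Let $n\ge m+2$. Then $a\in I_5$ and $a_2\in I_3$. The interval $I_2$ contains $a_3,\dots,a_{m+1}$ and $c_1,\dots,c_{m-1}$, and $I_1$ contains $a_{m+2},\dots,a_{n-1}$. The letter $e$ is inserted for $x=c$ and $x=a_3$. Substituting in Proposition \ref{P:action} gives $\Psi(x)=\bar c\,b\,\Phi^\circ(x)\,\bar b\,c$.

Let $n=m+1$. Now $\Phi^\circ$ is given by
\begin{gather*}
e\mapsto\bar c\,b\,e\,\bar b\,c,\qquad b\mapsto a,\qquad c_m\mapsto b,\qquad a_n\mapsto c,\\
a\mapsto a\,\bar a_2\,c\,\bar b,\qquad a_2\mapsto a\,\bar c\,b\,\bar a_3,\qquad c\mapsto a\,\bar c\,b\,\bar c_2,
\end{gather*}
and by $x\mapsto a\,(rx)\,\bar b\,c$ on the remaining letters, with $e$ inserted for $x=c_2$ and $x=a_3$. Replace the generators $c$ and $c_2$ by $c'=b\,\bar c\,b$ and $c_2'=c_2\,\bar e$. Since $\bar b\,c=\bar c'\,b$, these formulas become those of the first case.
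\end{proof}

\subsection{The cocycle}

\begin{lem}\label{L:cocycle}
$\rho(\Psi)\ge\delta$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the character equal to $+1$ on $c,a_4,\dots,a_n$ and to $-1$ on the other generators. Then $\varepsilon(h)=1$, and Lemma \ref{L:psi} shows that $\varepsilon\circ\Psi=\varepsilon$.

A \emph{cocycle} is a real function $\theta$ on the group with $\theta(UV)=\theta(U)+\varepsilon(U)\theta(V)$. Its values on the generators can be chosen freely, and $|\theta(W)|$ is at most a constant times $|W|$. So it is enough to find a cocycle $\theta\ne0$ with $\theta\circ\Psi=\delta\theta$.

Given real numbers $\beta$ and $\omega$, put $\theta(e)=0$, $\theta(b)=\beta$ and
\[ \theta(c)=\kappa=(\delta-1)(\omega-\beta),\qquad\theta(a)=\alpha=\delta\beta-2(\delta-1)\omega . \]
Then $\eta=\theta(h)=\beta-\kappa-\alpha=(\delta-1)\omega$. The equations $\delta\theta(x)=\theta(\Psi x)$ are
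\begin{align*}
\delta\beta&=\eta+\beta-\kappa,\\
\delta\alpha&=\eta+\theta(a_2)-2\kappa,\\
\delta\theta(a_2)&=\eta+2(\beta-\kappa)-\theta(a_3),\\
\delta\theta(c_k)&=\eta+\theta(c_{k+1})\qquad(1\le k\le m),\\
\delta\theta(a_j)&=\eta+\theta(a_{j+1})\qquad(3\le j\le n).
\end{align*}
The first holds by construction. The next two define $\theta(a_2)$ and give
\[ \theta(a_3)-\omega=\delta^2\big((2-\delta)\beta+(2\delta-3)\omega\big). \]
The last two lines say that $\theta-\omega$ is multiplied by $\delta$ at each step along an orbit. They define the remaining values and leave two conditions, $\theta(c_{m+1})=\alpha-\kappa$ and $\theta(a_{n+1})=\alpha-\beta$. These read
\begin{align*}
\big(2\delta-1+\delta^m(\delta-1)\big)\,\beta&=\big(3\delta-2+\delta^m(\delta-2)\big)\,\omega,\\
\big(\delta-1+\delta^n(\delta-2)\big)\,\beta&=\big(2\delta-1+\delta^n(2\delta-3)\big)\,\omega .
\end{align*}
Up to sign, the determinant of this system is
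\[ \delta^{m+n}(\delta^2-\delta-1)+(\delta^m+\delta^n)(\delta^2-1)+\delta^2+\delta-1=\chi(\delta)=0 . \]
So there is a solution $(\beta,\omega)\ne(0,0)$, and then $\beta$ or $\kappa$ is nonzero.
\end{proof}

\subsection{Rotation about the puncture}

\begin{lem}\label{L:rotate}
$G$ fixes no ray from $o$.
\end{lem}

\begin{proof}
We use the original generators. Straighten the arcs $E_x$, so that $D$ becomes an ideal polygon punctured at $o$. The rays from $o$ to its vertices divide the circle of rays into closed sectors, one for each side. An arc from $o$ whose reduced word begins with $\bar x$ straightens to a ray in the sector of $x^-$. Orient the circle so that the $\gamma_t$ are met with $t$ decreasing. Put $R_k=G^k(\gamma_s)$.

Let $n\ge m+2$. By \eqref{E:arcs}, $R_k=\gamma_{r^ks}$ for $k\le m$, and $r^ms$ lies in $I_1$ or $I_0$. So the word of $R_{m+1}$ is $(w_2^-)^{-1}w_1^-=\bar c\,a$ or $(w_2^-)^{-1}w_0^-=\bar c\,b$. Thus $R_{m+1}$ lies in the sector of $c^-$, which begins at $R_0$ and ends before $R_1$.

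Let $n=m+1$. Then $R_k=\gamma_{r^ks}$ for $k\le m-1$. Since $r^{m-1}s\in I_0$, we can slide the end of $R_{m-1}$ to the base point. The words of $R_m$ and $R_{m+1}$ are then
\[ (w_2^-)^{-1}=\bar b\,c\qquad\text{and}\qquad\bar b\,c\;\Phi^\circ(\bar b\,c)=\bar c_2 . \]
Thus $R_m$ lies in the sector of $b^-$, which ends at $R_0$. Likewise $R_{m+1}$ lies in the sector of $c_2^-$, which begins after $R_0$ and ends at $R_1$.

In both cases the intervals $J_k=[R_k,R_{k+1}]=G^k(J_0)$, for $0\le k\le m$, cover the circle. A fixed ray would lie in one of them, and hence in all of them. But $J_0\cap J_1=\{R_1\}$, and $G(R_1)=R_2\ne R_1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The map $G$ induces $\Phi$ on $\pi_1(\Sigma)$. Lemmas \ref{L:fill} and \ref{L:rotate} give $\rho(\Phi)\ge\rho(\Phi^\circ)$. Lemmas \ref{L:psi} and \ref{L:cocycle} give $\rho(\Phi^\circ)\ge\delta$. Now apply \eqref{E:cut} and \eqref{E:chain}.
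\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Theorem D with \eqref{E:chain} and \eqref{E:homology}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem D, \eqref{E:chain} and Lemma \ref{L:order}, it remains to show that $1<\rho_H^\pm<1.29$. Let $\phi$ be the third polynomial in \eqref{E:homology}, with $m\in\{4,5,6\}$.

A root of $\phi$ with $|t|>1$ satisfies
\[ t^{m+1}-t^{-m}-t=-\frac1{t^2-t+1}. \]
We also have the identity
\[ |t^2-t+1|^2=\tfrac34\big(|t|^2-1\big)^2+\big(2\operatorname{Re}t-\tfrac12(|t|^2+1)\big)^2 . \]
If $|t|\ge1.29$, the left side of the first equation has modulus greater than $1.9$. By the identity, the right side has modulus less than $1.8$. So $\rho_H^\pm<1.29$.

Suppose that $\rho_H^\pm=1$. By Kronecker's theorem, $\phi$ is a product of cyclotomic polynomials. The value $\phi(1)=2m-1$ is $7$, $9$ or $11$, and only cyclotomic polynomials of prime power order contribute to it. As $\deg\phi=2m+2$, there is a root $\zeta\ne1$ with $\zeta^{2m-1}=1$. Then
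\[ 0=\phi(\zeta)=\zeta^3+1-\zeta^m(\zeta^2+1). \]
So $|\zeta^3+1|=|\zeta^2+1|$, which forces $\zeta^5=1$. This is impossible, since $5$ is prime to $2m-1$.
\end{proof}

\section{Orbit Data with Non-maximum Entropy}\label{S:nonmax}

In this section the orbit data are those of Theorem C.

\subsection{Two doubling words}
Rename the letters $1,2,\dots,N$ in decreasing order of the blown-up points, and write $\st,\su,\sv,\sw$ for $10,11,12,13$. By the order found after \eqref{E:values}, we have $(q_3,q_2,q_1)=(1,2,3)$. The last letters $(p_3,p_2,p_1)$ are
\[
\begin{array}{cccc}
(2,3,5)&(3,4,5)&(3,4,6)&(3,5,5)\\ \hline
(5,8,\st)&(8,\su,\sv)&(8,\su,\sw)&(9,\sv,\sw)
\end{array}
\]
By Proposition \ref{P:action}, $\Phi$ sends the last letters, in this order, to $1,2,3$. On the other letters it is given by
\[
i\mapsto
\begin{cases}
1\,\bar2\,3\;\overline{(i+3)} & \text{if $i$ comes before $p_3$,}\\
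1\;(i+2)\;\bar3\,2 & \text{if $i$ comes between $p_3$ and $p_2$,}\\
3\;\overline{(i+1)}\;\bar1\,2 & \text{if $i$ comes between $p_2$ and $p_1$.}
\end{cases}
\]

\begin{prop}\label{P:double}
In all four cases, $\rho(\Phi)\ge2^{1/10}$.
\end{prop}

\begin{proof}
For $(3,4,5)$, $(3,4,6)$ and $(3,5,5)$, the same table holds:
\[
\begin{array}{l|l}
V & V^*\\ \hline
V_0=2\,6\,\bar5 & \bar5\;[1\,\bar2\,3\,\bar9\,8]\\
V_1=1\,\bar2\,3\,\bar9\,8 & [\bar4\,5\,\bar6\,\bar2]\;3\,\bar\su\\
V_2=\bar4\,5\,\bar6\,\bar2 & [7\,\bar8\,9\,\bar3\,2]\;\bar1\,5\\
V_3=7\,\bar8\,9\,\bar3\,2 & [\bar\st\,\su\,\bar3\,2\,6\,\bar5]\\
V_4=\bar\st\,\su\,\bar3\,2\,6\,\bar5 & \cdots[2\,6\,\bar5]\,[1\,\bar2\,3\,\bar9\,8]
\end{array}
\]
The dots stand for $\bar\sv\,\sw\,\bar3$ in the case $(3,5,5)$, and for $\bar\sv\,\bar1$ otherwise. The bracket in each of the first four rows is the word of the next row. The word $V_4^*$ contains both $V_0$ and $V_1$, disjointly.

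For $(2,3,5)$ we have
\[
\begin{array}{l|l}
W & W^*\\ \hline
W_0=\bar4\,3\,6\,\bar7\,\bar2 & [7\,\bar6\,1\,8\,\bar9\,\bar1]\;5\\
W_1=7\,\bar6\,1\,8\,\bar9\,\bar1 & [9\,\bar8\,\bar2\,3\,\bar4\,1\,\st\,\bar3]\;4\\
W_2=9\,\bar8\,\bar2\,3\,\bar4\,1\,\st\,\bar3 & \bar\st\;[\bar1\,5\,\bar6\,7\,\bar4\,3\,6]\\
W_3=\bar1\,5\,\bar6\,7\,\bar4\,3\,6 & [4\,\bar8\,9\,\bar3\,2\,7\,\bar6\,1]\;8\\
W_4=4\,\bar8\,9\,\bar3\,2\,7\,\bar6\,1 & \bar7\,\bar2\;[3\,\bar\st\,\bar1\,2\,6\,\bar5\,1\,9\,\bar8\,\bar2]\;3\,\bar4\\
W_5=3\,\bar\st\,\bar1\,2\,6\,\bar5\,1\,9\,\bar8\,\bar2 & [\bar6\,\bar3\,4\,\bar5\,1\,8\,\bar4\,3\,\bar\st\,\bar1]\;5\\
W_6=\bar6\,\bar3\,4\,\bar5\,1\,8\,\bar4\,3\,\bar\st\,\bar1 & \bar8\;[\bar1\,6\,\bar7\,\bar2\,3\,\bar4]\,[2\,7\,\bar6\,\bar3\,4]\\
W_7=\bar1\,6\,\bar7\,\bar2\,3\,\bar4 & 4\,\bar3\;[2\,8\,\bar9\,\bar1\,5\,\bar6\,7]\\
W_8=2\,8\,\bar9\,\bar1\,5\,\bar6\,7 & \bar5\;[1\,\st\,\bar3\,4\,\bar8\,9]\\
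W_9=1\,\st\,\bar3\,4\,\bar8\,9 & [\bar4\,3\,6\,\bar7\,\bar2]\;3\,\bar\st
\end{array}
\]
Here $W_i^*$ contains $W_{i+1}$, with indices taken modulo $10$. The word $W_6^*$ contains both $W_7$ and $W_0^{-1}$, disjointly.

In either table, call a word \emph{listed} if it or its inverse appears in the left column. By Lemma \ref{L:marker}, every occurrence of a listed word produces at least one such occurrence at the next iterate. It produces two disjoint ones within ten iterates. So the reduced form of $\Phi^{10k}(V_0)$, respectively $\Phi^{10k}(W_0)$, contains $2^k$ disjoint listed words.
\end{proof}

\subsection{A non-real saddle}
We use the following criterion of Cantat.

\begin{thm}[{\cite[Corollary 8.3]{Can}}]\label{T:cantat}
Let $f$ be a real automorphism of a real projective surface with $\htop(f_\R)=\htop(f)>0$. Then every saddle periodic point of $f$ is real or lies on a periodic algebraic curve.
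\end{thm}

\begin{prop}\label{P:saddle}
In all four cases, $\htop(f_\R)<\htop(f)$.
\end{prop}

\begin{proof}
First, $C$ is the only irreducible periodic curve, by an argument from \cite{DK}. The orbit of any other would be an invariant curve $Z$ with $Z\cdot C\ge0$. Since $\chi'(1)=9-N\ne0$, the eigenvalue $1$ is simple. So the class of $Z$ is a positive multiple of the class of $C$. This contradicts $C^2=9-N<0$.

It is therefore enough to find a non-real saddle outside $C$. Put $Q(x)=\prod_i(x-q_i)=r^3P(\delta x-1)$. Lemma \ref{L:formula} can be rewritten as
\begin{equation}\label{E:twist}
z=x+1-\delta x',\qquad u=P(x)\,\frac{z-1}z,\qquad u'=Q(x')\,\frac{z-1}z .
\end{equation}
So a non-real root $\xi$ of the quadratic polynomial $P-Q$ gives a non-real fixed point, with $x=\xi$ and $z=1-(\delta-1)\xi$. At this point $u\ne0$, so it is not on $C$.

The tangent vector $(dx,dz)=(1,1-\delta\mu)$ has $dx'=\mu$. By \eqref{E:twist}, it also has $d\log u'=\mu\,d\log u$ exactly when
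\[ \delta\mu^2-\tau\mu+1=0,\qquad\text{where}\quad\tau=1+\delta+z(z-1)\,\frac{P'(\xi)-Q'(\xi)}{P(\xi)} . \]
So the roots $\nu$ and $\delta/\nu$ of $\nu^2-\tau\nu+\delta$ are multipliers of $f$. If $1\le|\nu|\le\delta$, then $\tau=\nu+\delta/\nu$ satisfies
\[ \Delta:=\Big(\frac{\operatorname{Re}\tau}{\delta+1}\Big)^2+\Big(\frac{\operatorname{Im}\tau}{\delta-1}\Big)^2\le1 . \]
Hence the fixed point is a saddle whenever $\Delta>1$. From \eqref{E:values} we obtain the approximate values
\[
\begin{array}{c|ccc}
 & \xi & \tau & \Delta\\ \hline
(2,3,5) & 0.9131+0.1181\,i & -1.44+0.345\,i & 1.34\\
(3,4,5) & 0.4231+0.1491\,i & -1.02-0.686\,i & 1.16\\
(3,4,6) & 0.3933+0.1464\,i & -1.02-0.727\,i & 1.15\\
(3,5,5) & 0.3768+0.1468\,i & -0.99-0.774\,i & 1.21
\end{array}
\]
Theorem \ref{T:cantat} completes the proof.
\end{proof}

\begin{rem}
For $(3,4,5)$ and $(3,4,6)$, the resulting multipliers of $g$ differ slightly from the multipliers printed in \cite{KK}. The latter appear to belong to the maps with the same orbit data and determinant $1/\delta$.
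\end{rem}

\begin{proof}[Proof of Theorem C]
By \eqref{E:homology}, $\rho_H^\pm=1$. Proposition \ref{P:double} and \eqref{E:cut} give $\rho_\pi>1$. The remaining inequalities are \eqref{E:chain} and Proposition \ref{P:saddle}.
\end{proof}

\end{document}
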